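\documentclass[onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\allowdisplaybreaks[1]
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand\eps{\varepsilon}
\newcommand\p{{\bm{p}}}
\newcommand\q{{\bm{q}}}
\newcommand\E{\mathcal{E}}
\newcommand\Lag{\mathcal{L}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title{Infinite hierarchy of scaling laws between the Efimov and semisuper Efimov effects}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that resonant exchange in mixed dimensions produces infinitely many new few-body universality classes, with binding energies $E_n\sim e^{-2(\pi n/\gamma)^\beta}$ and $\beta=4/3,\,8/7,\,16/15,\dots$.
These spectra are denser than the semisuper Efimov spectrum, $\beta=2$, and their exponents converge to the Efimov value, $\beta=1$.
The construction starts from a resonant pair in three dimensions and repeatedly attaches two identical fermions confined to a plane, each time tuning the enlarged cluster to zero energy.
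Two planar bosons that exchange the final cluster form the tower of bound states.
All kinetic energies are quadratic, all interactions are short ranged, and no subsystem has a state of negative energy.
For a zero-range effective field theory with sufficiently weak couplings of the planar fermions, we prove the scaling law for all masses and obtain $\gamma$ in closed form.
The first new class requires six particles and has $E_n\sim e^{-2(3\pi n/10)^{4/3}}$ when their masses are equal.
\end{abstract}

\maketitle

\section{Introduction}
Short-range forces tuned to a resonance can act over arbitrarily long distances, because a barely bound cluster is easily passed from one particle to another.
The resulting bound states are much larger than the range of the forces, and their spectrum depends on little besides masses, statistics, and dimensionality~\cite{Naidon:2017}.

When there are infinitely many such states, they are classified by the rate at which their energies approach the threshold.
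The three standard laws are
\begin{alignat}{2}
E_n &\sim e^{-2\pi n/\gamma} &\quad& \text{(Efimov~\cite{Efimov:1970})}, \label{eq:efimov}\\
E_n &\sim e^{-2(\pi n/\gamma)^2} && \text{(semisuper Efimov~\cite{Nishida:2017})}, \label{eq:semisuper}\\
E_n &\sim e^{-2e^{\pi n/\gamma}} && \text{(super Efimov~\cite{Nishida:2013})}.
\end{alignat}
The second law was found for four bosons in a plane~\cite{Nishida:2017}, and also occurs in mixtures~\cite{Horinouchi:2020} and for three particles in mixed dimensions~\cite{Zhang:2017}.
Rau and Schulz proved that the planar four-body system has infinitely many bound states~\cite{Rau:2026}.
Building on the halo field theory of Hongo and Son~\cite{Hongo:2022}, Nishida obtained the same law for two planar bosons that exchange a resonant pair moving in three dimensions~\cite{Nishida:2025}.
He also noted that the exchange is repulsive if the bosons are replaced with fermions.
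Most recently, Sun and Zhang used long-range hopping to modify densities of states and derived five further laws, in which $-\ln|E_n|$ grows as $n^2\ln n$, $n^2(\ln n)^2$, $n^4$, $n^4(\ln n)^4$, or doubly exponentially~\cite{Sun:2026}.
All five spectra are sparser than Eq.~(\ref{eq:semisuper}), and we know of no earlier system whose spectrum lies strictly between Eqs.~(\ref{eq:efimov}) and (\ref{eq:semisuper}).

In this Letter we place infinitely many classes in that interval.
For each integer $k\geq0$ we give a system of $2k+4$ particles with
\begin{align}\label{eq:law}
E_n \sim e^{-2(\pi n/\gamma_k)^{\beta_k}}, \qquad
\beta_k=\frac{2^{k+1}}{2^{k+1}-1}=2,\ \frac43,\ \frac87,\ \frac{16}{15},\ \dots.
\end{align}
The case $k=0$ is the result of Ref.~\cite{Nishida:2025}, and the cases $k\geq1$ are new.
They rely on the repulsive fermionic system.
Once tuned to its own resonance, it is a cluster whose exchange between bosons gives the attraction
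\begin{align}\label{eq:potential}
V(r)\propto-\frac1{r^2\sqrt{\ln r}},
\end{align}
which exceeds the attraction $-1/(r^2\ln r)$ from pair exchange at large $r$.
Each repetition of this step takes another square root of the logarithm.

\section{Effective field theory}\label{sec:eft}
We set $\hbar=1$ and fix a unit of energy.
The pair consists of two fermions of mass $m$ in three dimensions,
\begin{align}
\Lag_\text{3D} = \sum_{i=\uparrow,\downarrow}\psi_i^\dagger\Big(i\partial_0+\frac{\nabla^2}{2m}\Big)\psi_i
+ d^\dagger\Big(i\partial_0+\frac{\nabla^2}{4m}-\E_0\Big)d
+ g_0\,(d^\dagger\psi_\uparrow\psi_\downarrow+\text{H.c.}).
\end{align}
It is seen from the plane through the field $\Psi_0=\int\!dr_\perp\,G(r_\perp)\,d$, where $G$ is a normalized Gaussian representing the thickness of the plane.
The plane holds $k$ species of spinless fermions $\phi_1,\dots,\phi_k$ and one species of bosons $\phi_{k+1}$, with masses $M_j$.
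Let $m_0=2m$ and $m_j=m_{j-1}+2M_j$.
The planar Lagrangian is the sum of
\begin{align}
\Lag_j &= \phi_j^\dagger\Big(i\partial_0+\frac{\nabla^2}{2M_j}\Big)\phi_j
+ \Phi_j^\dagger\Big(i\partial_0+\frac{\nabla^2}{2(M_j+m_{j-1})}-\E_j\Big)\Phi_j
+ g_j(\Phi_j^\dagger\phi_j\Psi_{j-1}+\text{H.c.}) &&(1\leq j\leq k+1),\\
\Lag'_j &= \Psi_j^\dagger\Big(i\partial_0+\frac{\nabla^2}{2m_j}-\E'_j\Big)\Psi_j
+ g'_j(\Psi_j^\dagger\phi_j\Phi_j+\text{H.c.}) &&(1\leq j\leq k).
\end{align}
Thus $\Phi_j$ contains one particle of species $j$ and $\Psi_j$ contains two.
All couplings are nonzero, and each of the $2k+2$ bare energies is tuned so that the corresponding inverse propagator vanishes at zero energy and momentum.
We work at zero total planar momentum, in the sector with one pair and two particles of each planar species.

The Hamiltonian is defined one vertex at a time.
Let $H\geq0$ describe the open channel of a vertex $W$, and let $z>0$ be minus the energy.
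Write $\Gamma_z=(H+z)^{-1}W^\dagger$, which is bounded for all our vertices, and let $T_z$ be the renormalized inverse propagator of the closed channel.
They obey
\begin{align}\label{eq:identities}
\Gamma_z-\Gamma_{z'}=(z'-z)(H+z)^{-1}\Gamma_{z'}, \qquad
T_z-T_{z'}=(z-z')(1+\Gamma_z^\dagger\Gamma_{z'}).
\end{align}
For a closed-channel amplitude $\xi$ and an open-channel amplitude $X$, the coupled Hamiltonian $\hat H$ is given by the quadratic form
\begin{align}\label{eq:form}
\la(\xi,X),(\hat H+z)(\xi,X)\ra=\la\xi,T_z\xi\ra+\|(H+z)^{1/2}(X+\Gamma_z\xi)\|^2.
\end{align}
This is the usual construction of a zero-range interaction~\cite{Posilicano:2001,Cacciapuoti:2026}.
Expanding the square with Eq.~(\ref{eq:identities}) shows that the right-hand sides at $z$ and $z'$ differ by $(z-z')(\|\xi\|^2+\|X\|^2)$.
The map $(\xi,X)\mapsto(\xi,X+\Gamma_z\xi)$ is boundedly invertible, and in our cases $T_z\geq1$ for large $z$.
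Hence Eq.~(\ref{eq:form}) defines a single self-adjoint operator that is bounded below.
It also shows that the number of levels below $-z$ equals the number of negative eigenvalues of $T_z$, and that
\begin{align}\label{eq:resolvent}
(\hat H+z)^{-1}(\xi,0)=(T_z^{-1}\xi,\,-\Gamma_zT_z^{-1}\xi)
\end{align}
whenever $T_z$ is strictly positive.

\begin{theorem}
Fix $k\geq0$ and any masses.
For $1\leq j\leq k$, let $|g_j|$ be below a positive threshold, which depends only on the masses and on the parameters of the levels below $j$.
The couplings $g_0$, $g'_j$, and $g_{k+1}$ are unrestricted.
Then no proper subsystem has negative spectrum, while the full system has infinitely many negative eigenvalues $E_1\leq E_2\leq\cdots$, which satisfy
\begin{align}\label{eq:theorem}
\lim_{n\to\infty}\frac{\ln(1/|E_n|)}{n^{\beta_k}}=2\Big(\frac\pi{\gamma_k}\Big)^{\beta_k}
\end{align}
with
\begin{align}\label{eq:gamma}
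\gamma_k=\beta_k\,2^{\,2-3/2^{k+1}}\prod_{j=1}^{k+1}\nu_j^{\,2^{j-k-2}}, \qquad
\nu_j=\frac{(M_j+m_{j-1})^2}{m_{j-1}m_j}.
\end{align}
\end{theorem}

Equation~(\ref{eq:theorem}) is the precise meaning of Eq.~(\ref{eq:law}).
The constant $\gamma_k$ is independent of every coupling and of $G$.

\section{Born-Oppenheimer analysis}
This section explains the mechanism heuristically and is not used in the proof.
Consider a cluster of mass $m_c$ whose planar propagator $D$ at energy $-e^{-t}$ grows slowly with $t$, and let $w=d\ln D/dt$.
The resonant pair has $D\propto t$ and $w=1/t$.
Let two planar particles of mass $M\gg m_c$ exchange this cluster at distance $r$, and put $t=2\ln r$.
The Fourier transform of the exchange amplitude is $g^2wD/(\pi r^2)$.
The wave-function renormalization of the particle-cluster state is $g^2m_cD/(2\pi)$.
Their ratio gives the potential and the zero-energy $s$-wave equation,
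\begin{align}
V(r)=\mp\frac{2w}{m_cr^2}, \qquad
\frac{d^2\chi}{dt^2}=\mp\kappa^2\chi, \qquad \kappa^2=\frac{M}{2m_c}\,w,
\end{align}
with the upper sign for bosons and the lower sign for fermions.

For bosons $\chi$ oscillates, and there are about $\int\!\kappa\,dt/\pi$ bound states.
For fermions $\chi\approx\exp(\pm\int\!\kappa\,dt)$, and a resonance selects the decaying solution.
Its norm within radius $r$ is roughly $r^2\exp(-2\int\!\kappa\,dt)$.
The propagator of the enlarged cluster at energy $-1/r^2$ is $r^2$ divided by this norm, so that
\begin{align}
w_\text{new}=2\kappa\propto\sqrt w.
\end{align}
Starting from $w=1/t$, one step gives Eq.~(\ref{eq:potential}), and $k$ steps give $w\propto t^{-2^{-k}}$.

\section{Integral-equation analysis}
We now prove both rules for arbitrary masses.
A \emph{cluster} is a system of mass $m_c$ that is Galilean invariant in the plane, has an internal Hamiltonian $h\geq0$, and couples to further particles through a unit vector $v$.
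Define
\begin{align}
D(x)=\la v,(h+x)^{-1}v\ra, \qquad P(x)=-xD'(x), \qquad w=P/D.
\end{align}
We also regard functions of $x>0$ as functions of $t=\ln(1/x)$ and denote $d/dt$ by a dot, so that $P=\dot D$.
The cluster has \emph{type} $(b,\alpha)$, where $b>0$ and $0<\alpha\leq1$, if $w\simeq b\,t^{-\alpha}$ as $t\to\infty$.
Here and below $\simeq$ means that the ratio tends to one, and $C$ and $c$ denote positive constants independent of $z$.

By the spectral theorem, $D$ is decreasing and convex in $x$, $P\leq D\leq1/x$, and $|D'(\nu x)|\geq|D'(x)|/\nu^2$ for $\nu\geq1$.
The function $w$ is continuous and positive and tends to one as $t\to-\infty$.
For a cluster of type $(b,\alpha)$, $D$ diverges as $x\to0$, and both $D$ and $P$ are slowly varying there.
This means $f(ax)\simeq f(x)$ for every $a>0$, and the convergence is then uniform on compact sets of $a$.
We use two standard facts about a positive continuous $f$ that is slowly varying at zero~\cite{Bingham:1987}.
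Karamata's theorem gives $\int_0^xf\simeq xf(x)$.
Potter's bound gives $f(x)/f(x')\leq C\max(x/x',x'/x)^{1/8}$ on $(0,1]$.

\subsection{Reduction to one variable}
Attach two identical planar particles of mass $M$ to a cluster of type $(b,\alpha)$ through the vertex in $\Lag_j$.
Introduce
\begin{align}
\mu=\frac{Mm_c}{M+m_c}, \qquad \tilde\mu=\frac{M(M+m_c)}{2M+m_c}, \qquad
\nu=\frac{\tilde\mu}\mu>1, \qquad \lambda=\frac{g^2\mu}{2\pi}, \qquad \kappa=\sqrt{\nu w}.
\end{align}
At level $j$ one has $\nu=\nu_j$.
The closed-channel amplitude depends on the momentum $\p$ of the spectator, which we describe by its angle $\theta$ and by $\eps=\p^2/2\tilde\mu$.
The open-channel kinetic energy is
\begin{align}
Q=\frac{\p^2+\q^2}{2M}+\frac{(\p+\q)^2}{2m_c}
=\nu\Big[\eps+\eps'+2\sqrt{(1-1/\nu)\,\eps\eps'}\,\cos(\theta-\theta')\Big],
\end{align}
and $\Gamma_z\xi=(g/\sqrt2)(h+z+Q)^{-1}v\,[\xi(\p)\pm\xi(\q)]$, with the upper sign for bosons.
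The direct term gives the tuned self-energy
\begin{align}
g^2\!\int\!\frac{d^2\q}{(2\pi)^2}\Big[D\Big(\frac{\q^2}{2\mu}\Big)-D\Big(x+\frac{\q^2}{2\mu}\Big)\Big]
=\lambda\int_0^x\!D, \qquad x=z+\eps.
\end{align}
On $L^2(d\eps\,d\theta/2\pi)$ we therefore have
\begin{align}\label{eq:stm}
(T_z\xi)(\eps,\theta)=F(x)\,\xi(\eps,\theta)\mp\lambda\nu\int_0^\infty\!d\eps'\oint\frac{d\theta'}{2\pi}\,D(z+Q)\,\xi(\eps',\theta'),
\qquad F(x)=x+\lambda\int_0^x\!D\equiv xZ(x).
\end{align}
With $\eps_>=\max(\eps,\eps')$, the kinetic energy satisfies
\begin{align}\label{eq:Q}
Q\geq\eps_>, \qquad |Q-\nu\eps_>|\leq3\nu\sqrt{\eps\eps'}.
\end{align}
In particular $D(z+Q)\leq1/\eps_>$, so the integral operator is bounded by Hardy's inequality.

The function $Z$ decreases with $x$ and satisfies $Z\geq1+\lambda D$, and $Z\simeq\lambda D$ as $x\to0$.
Hence $\hat w\equiv\lambda P/Z$ obeys
\begin{align}\label{eq:what}
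\hat w\leq\min(w,\lambda e^t), \qquad \hat w\simeq w\quad(t\to\infty), \qquad \sup\hat w\to0\quad(\lambda\to0).
\end{align}

We use $t=\ln(1/x)$ as the variable in Eq.~(\ref{eq:stm}).
It ranges over $(-\infty,\tau)$ with $\tau=\ln(1/z)$.
Split the kernel as $\lambda\nu D(z+Q)=K+R$, where $K=\lambda\nu D(z+\nu\eps_>)$.
Equation~(\ref{eq:Q}) and the mean value theorem give
\begin{align}\label{eq:R}
|R|\leq3\lambda\nu^2\sqrt{\eps\eps'}\,|D'(z+\eps_>)|\leq3\nu^2\,\hat w(t_<)Z(t_<)\,e^{-|t-t'|/2},
\qquad t_<=\min(t,t').
\end{align}
Put $f=x\sqrt Z\,\xi$, so that $\la\xi,F\xi\ra=\int\!|f|^2dt$, with the angular average understood.
Since $Z(t_<)\leq\sqrt{Z(t)Z(t')}$, the kernel of $R$ in terms of $f$ is bounded by $3\nu^2\hat w(t_<)e^{-|t-t'|/2}$.
The Cauchy-Schwarz inequality then yields
\begin{align}\label{eq:eta}
|\la\xi,R\xi\ra|\leq\int\!\eta\,|f|^2dt, \qquad
\eta(t)\equiv6\nu^2\int_{-\infty}^\infty\!\hat w(t_<)\,e^{-3|t-t'|/8}dt'.
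\end{align}
The function $\eta$ is independent of $z$, tends to zero as $t\to\infty$, and is at most $32\nu^2\sup\hat w$.

The operator $K$ acts only in the $s$ wave.
There we set $J(t)=\int_0^\eps\xi\,d\eps'$, so that $J(\tau)=0$.
Writing $K$ as the integral of its derivative gives
\begin{align}\label{eq:string}
K=\int_{-\infty}^{t_<}\!UZ\,dt, \qquad
\la\xi,(F\mp K)\xi\ra=\int_{-\infty}^\tau\!Z\,\big(|\dot J|^2\mp U|J|^2\big)\,dt, \qquad
UZ\equiv\lambda\nu^2x\,|D'(z+\nu\eps)|.
\end{align}
In particular $K\geq0$ as an operator.
Because $x\leq z+\nu\eps\leq\nu x$ and $\nu x/(z+\nu\eps)=1+(\nu-1)z/(z+\nu\eps)$, we have
\begin{align}\label{eq:U}
\lambda P\leq UZ\leq\nu^2\lambda P, \qquad
U=\kappa^2\,[1+o(1)]\,[1+O(e^{t-\tau})].
\end{align}
The $o(1)$ refers to $t\to\infty$ and is uniform in $\tau$, and the $O$ term is nonnegative.

\subsection{Two bosons}
\begin{proposition}\label{prop:bosons}
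For two bosons and any $\lambda>0$, the number $N$ of levels below $-e^{-\tau}$ is finite and satisfies
\begin{align}\label{eq:count}
N\simeq\frac1\pi\int_1^\tau\!\kappa\,dt\simeq\frac{\sqrt{\nu b}}\pi\,\frac{\tau^{1-\alpha/2}}{1-\alpha/2}
\qquad(\tau\to\infty).
\end{align}
\end{proposition}

Phase integrals of this kind were obtained by the renormalization group, for a related problem, in Ref.~\cite{Sun:2026}.

\begin{proof}
Fix $0<\delta<1/2$.
For large $t_0$, the part of $R$ with $t_<\geq t_0$ lies between $\pm\delta F$ by the argument leading to Eq.~(\ref{eq:eta}).
In terms of $f$, the remaining part has squared Hilbert-Schmidt norm at most $18\nu^4\int_{-\infty}^{t_0}\hat w^2dt$, which is finite and independent of $z$.
It therefore lies between $\pm\delta F$ on a subspace whose codimension is bounded in $z$.
Up to $O(1)$, $N$ thus lies between the numbers of negative directions of the two forms
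\begin{align}
\int_{-\infty}^\tau\!Z\,\big[(1\pm2\delta)|\dot J|^2-U|J|^2\big]\,dt, \qquad J(\tau)=0.
\end{align}

We count these by Dirichlet-Neumann bracketing.
On $t<t_0$ we have $Z\geq1$ and $UZ\leq\nu^2\lambda e^t$.
Imposing $J(t_0)=0$ and taking a trace bounds the contribution of this region by $1+C\int_{-\infty}^{t_0}(t_0-t)e^tdt=O(1)$.
The interval $(\tau-\ln\tau,\tau)$ contributes $O(1)$, since $U\leq\nu^2w$ and $Z$ is asymptotically constant there.

Divide the rest into intervals of length comparable to $t^{3\alpha/4}$.
Across each one $\ln D$ changes by $O(t^{-\alpha/4})$.
Hence $Z$ and $\kappa$ are constant and $U=\kappa^2$, up to factors $1+o(1)$ as $t\to\infty$.
With either boundary condition, such an interval contributes
\begin{align}
\frac{1+o(1)}{\pi\sqrt{1\pm2\delta}}\int\!\kappa\,dt+O(1).
\end{align}
The integral is of order $t^{\alpha/4}$, so the $O(1)$ is negligible.
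Summing over the intervals and letting $\delta\to0$ proves Eq.~(\ref{eq:count}).
\end{proof}

\subsection{Two fermions}
For fermions $T_z=F+K+R$.
Take $\lambda$ so small that $\eta\leq1/4$.
Then $T_z\geq3F/4$ for all $z>0$, and the Hamiltonian is nonnegative in every partial wave.

Now add the vertex in $\Lag'_j$, which couples the new bare state to $\int\!\xi$.
Let $\xi_z$ solve $T_z\xi_z=1$.
Explicitly $\xi_z=F^{-1}-T_z^{-1}(K+R)F^{-1}$, which is a real square-integrable $s$-wave function.
By Eq.~(\ref{eq:resolvent}), the operator $\Gamma$ of the new vertex is proportional to $(\xi_z,-\Gamma_z\xi_z)$.
By Eq.~(\ref{eq:identities}), the squared norm of this vector is $\la\xi_z,\partial_zT_z\,\xi_z\ra$.
The tuned propagator of the new bare state is therefore
\begin{align}\label{eq:Dnew}
D_\text{new}(z)=\frac1{z+\lambda'\Delta}, \qquad
\Delta(\tau)=\int_\tau^\infty\!\rho\,d\tau', \qquad
\rho(\tau)=z\la\xi_z,\partial_zT_z\,\xi_z\ra>0,
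\end{align}
with $\lambda'=g'^2\tilde\mu/2\pi$, provided the integral converges.
The denominator is positive, so the enlarged system is again a cluster, with the new bare state as its vector $v$.

\begin{proposition}\label{prop:fermions}
For sufficiently small $\lambda$ and any $\lambda'>0$, the integral $\Delta$ converges and the new cluster has type $(2\sqrt{\nu b},\,\alpha/2)$.
\end{proposition}

\begin{proof}
The aim is to show $\rho/\Delta\simeq2\kappa$.
Both $\rho$ and $\Delta$ will turn out to be proportional to the square of one amplitude $Y$, which need not be computed.

\emph{Step 1: Positivity and slow variation of the solution.}
Put $u=F\xi_z$ and $y=1-K\xi_z$.
Since $|\xi_z\,d\eps|=|u|\,dt/Z$, Eqs.~(\ref{eq:R}) and (\ref{eq:string}) give
\begin{gather}
\dot y=-UZJ, \qquad \dot J=-u/Z, \qquad y(-\infty)=1, \qquad J(\tau)=0, \label{eq:ode}\\
|u-y|=|R\xi_z|\leq3\nu^2\int_{-\infty}^\tau\!\hat w(t_<)\,e^{-|t-t'|/2}|u(t')|\,dt'. \label{eq:uy}
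\end{gather}
Assume for the moment that
\begin{align}\label{eq:bootstrap}
y/2\leq u\leq2y\quad\text{for all }t\leq\tau.
\end{align}
Then $y$ and $J$ are nonnegative and nonincreasing.
For any $\ell>0$ we have $J(t)\leq J(t+\ell)+2\ell\,y(t)/Z(t)$, with $J$ set to zero beyond $\tau$.
If $t+\ell<\tau$, we also have $y(t)\geq J(t+\ell)\int_t^{t+\ell}UZ$.
Combining these with Eq.~(\ref{eq:U}) and $\int_t^{t+\ell}P\geq D(t)\int_t^{t+\ell}w$ gives
\begin{align}\label{eq:harnack}
0\leq-\dot y\leq\bigg[2\ell\nu^2\hat w(t)+\frac{\nu^2w(t)}{\int_t^{t+\ell}w}\bigg]y.
\end{align}
The function $w$ is comparable to $[1+\max(t,0)]^{-\alpha}$ on the whole line, so $w(t+l)\geq c\,w(t)/(1+l)$ for $l\geq0$.
The second term in the bracket is thus at most $C/\ln(1+\ell)$, with $C$ independent of $\lambda$.
Choose $\ell$ to make it at most $1/16$.
Then, using Eq.~(\ref{eq:what}), choose $\lambda$ so small that the first term is also at most $1/16$.
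It follows that $-\dot y\leq y/8$, so $\inf y>0$ and $y(t')\leq y(t)e^{|t-t'|/8}$.
Equation~(\ref{eq:uy}) now gives
\begin{align}\label{eq:improved}
|u-y|\leq\eta\,y\leq y/4,
\end{align}
which is strictly stronger than the assumption.

To remove the assumption, replace $R$ with $\vartheta R$, where $0\leq\vartheta\leq1$.
All the estimates above remain valid, and $\xi_z$ is continuous in $\vartheta$ as an element of $L^2$.
The kernels $K$ and $R$ are bounded by $\lambda\nu/(z+\eps_>)$, so $u$ and $y$ are continuous in $\vartheta$ in the supremum norm.
At $\vartheta=0$ we have $u=y$.
Integrating Eq.~(\ref{eq:ode}) backward from $\tau$ shows that $y$ then has a fixed sign, which is positive because $y(-\infty)=1$.
The set of $\vartheta$ satisfying Eq.~(\ref{eq:bootstrap}) is therefore nonempty and closed, and it is open by Eq.~(\ref{eq:improved}) and $\inf y>0$.
Hence it contains $\vartheta=1$.

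Let $Y=y(\tau)>0$ and $\sigma=\eps/z$.
We have shown $0<u\leq2Y(1+\sigma)^{1/8}$.
Also $-\dot y\leq2(\tau-t)Uy$, and both $U$ and $\eta$ vanish at large $t$.
Thus $u/Y\to1$ as $z\to0$, uniformly for bounded $\sigma$.
From now on $z\leq1$, and $Z_\tau$, $w_\tau$, $\kappa_\tau$ denote values at $t=\tau$.
Potter's bound and $Z\geq1$ give $Z_\tau\leq C(1+\sigma)^{1/8}Z(x)$, so that
\begin{align}\label{eq:xi}
0<\xi_z\leq\frac{CY}{zZ_\tau}(1+\sigma)^{-3/4}, \qquad
\xi_z\simeq\frac{Y}{zZ_\tau(1+\sigma)}\quad\text{uniformly for bounded }\sigma.
\end{align}

\emph{Step 2: The density $\rho$.}
Potter's bound and $P(x)\leq1/x$ give $P(x)\leq CP(z)\max(x/z,z/x)^{1/8}$ for all $x>0$.
With $\lambda P(z)\leq w_\tau Z_\tau$, this implies
\begin{align}
\lambda[D(\eps)-D(z+\eps)]=\int_\eps^{z+\eps}\!\lambda P(x')\frac{dx'}{x'}\leq Cw_\tau Z_\tau\,\sigma^{-1/8}(1+\sigma)^{-3/4}.
\end{align}
Integrating against Eq.~(\ref{eq:xi}), we obtain
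\begin{align}\label{eq:B}
B(\eps)\equiv\lambda\nu\int_0^\infty\![D(\eps_>)-D(z+\eps_>)]\,\xi_z(\eps')\,d\eps'\leq Cw_\tau Y(1+\sigma)^{-5/8}.
\end{align}
By convexity of $D$ and $Q\geq\eps_>$, the function $B$ bounds the exchange part of $z\partial_zT_z\,\xi_z$.
It also bounds the exchange part of $(T_z-T_{z'})\xi_z$ for every $0<z'<z$.
Therefore
\begin{align}\label{eq:rho}
\rho=z\int_0^\infty\![1+\lambda D(x)]\,\xi_z^2\,d\eps+O\Big(\frac{w_\tau Y^2}{Z_\tau}\Big)
\simeq\frac{Y^2}{Z_\tau}\int_0^\infty\!\frac{d\sigma}{(1+\sigma)^2}=\frac{Y^2}{Z_\tau},
\end{align}
where we used $1+\lambda D(x)\leq Z_\tau$, Eq.~(\ref{eq:xi}), and dominated convergence.

\emph{Step 3: The integral of $\rho$ over a window.}
Fix $L>0$ and define $\tau'=\ln(1/z')$ by $\int_\tau^{\tau'}\kappa\,dt=L$.
Then $\tau'-\tau\simeq L/\kappa_\tau\to\infty$.
Let $\omega=(T_z-T_{z'})\xi_z$.
The resolvent identity gives $\xi_{z'}=\xi_z+T_{z'}^{-1}\omega$ and
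\begin{align}\label{eq:window}
\int_\tau^{\tau'}\!\rho=\la1,\xi_{z'}-\xi_z\ra=\la\xi_{z'},\omega\ra=\la\xi_z,\omega\ra+\la\omega,T_{z'}^{-1}\omega\ra.
\end{align}
Concavity of $F$ gives
\begin{align}
(z-z')[1+\lambda D(z+\eps)]\leq F(z+\eps)-F(z'+\eps)\leq zZ_\tau.
\end{align}
Together with Eqs.~(\ref{eq:xi}) and (\ref{eq:B}), this shows that $|\omega|\leq CY(1+\sigma)^{-5/8}$ and that $\omega/Y\to1/(1+\sigma)$ uniformly for bounded $\sigma$.
In particular $\la\xi_z,\omega\ra=O(Y^2/Z_\tau)$.

Write $\omega=Y(\Theta+\zeta)$, where $\Theta$ is the indicator function of $\sigma<1$.
Then $|\zeta|\leq\sigma+o(1)$ for $\sigma<1$ and $|\zeta|\leq C\sigma^{-5/8}$ for $\sigma>1$.
Using $T_{z'}\geq3F/4$ and Potter's bound for $Z$, we find
\begin{align}\label{eq:zeta}
\la\zeta,T_{z'}^{-1}\zeta\ra\leq\frac43\int_0^\infty\!\frac{\zeta^2\,d\eps}{F(z'+\eps)}
\leq\frac{C+o(\tau'-\tau)}{Z_\tau}=o\Big(\frac1{\kappa_\tau Z_\tau}\Big).
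\end{align}

The main term is $\la\Theta,T_{z'}^{-1}\Theta\ra=\sup_\xi[2\la\Theta,\xi\ra-\la\xi,T_{z'}\xi\ra]$, over real $s$-wave functions.
By Eqs.~(\ref{eq:eta}) and (\ref{eq:string}) at $z'$, it lies between the two numbers
\begin{align}
\sup_{J(\tau')=0}\bigg\{2J(t_*)-\int_{-\infty}^{\tau'}\!Z\big[(1\pm\eta)\dot J^2+UJ^2\big]dt\bigg\},
\qquad t_*=\ln\frac1{z+z'}=\tau+o(1).
\end{align}
Fix $L_1>0$ and consider the interval from $\tau-L_1/\kappa_\tau$ to $\tau'$.
There $\eta\to0$, $\kappa\simeq\kappa_\tau$, and $Z\simeq Z_\tau$, the last because $w_\tau/\kappa_\tau\to0$.
For an upper bound, discard the integral outside this interval and use $U\geq[1-o(1)]\kappa_\tau^2$.
The resulting problem has constant coefficients, and its value is asymptotic to $[\kappa_\tau Z_\tau(\tanh L_1+\coth L)]^{-1}$.
For a lower bound, insert the constant-coefficient maximizer that vanishes at both ends of the interval.
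This gives the same expression with $\coth L_1$ in place of $\tanh L_1$, since the term $O(e^{t-\tau'})$ in Eq.~(\ref{eq:U}) causes only a relative error $O(\kappa_\tau)$.
Letting $L_1\to\infty$, we obtain
\begin{align}
\la\Theta,T_{z'}^{-1}\Theta\ra\simeq\frac1{\kappa_\tau Z_\tau(1+\coth L)}=\frac{1-e^{-2L}}{2\kappa_\tau Z_\tau}.
\end{align}
By Eq.~(\ref{eq:zeta}) and the Cauchy-Schwarz inequality, $\zeta$ does not affect this leading term.
The first term in Eq.~(\ref{eq:window}) is smaller by a factor $O(\kappa_\tau)$.
Comparison with Eq.~(\ref{eq:rho}) eliminates $Y$ and gives
\begin{align}\label{eq:key}
\int_\tau^{\tau'}\!\rho\simeq\frac{1-e^{-2L}}{2\kappa_\tau}\,\rho(\tau).
\end{align}

\emph{Step 4: Summation.}
Let $I(\tau)$ be the integral in Eq.~(\ref{eq:key}) for $L=1$, and let $\tau_+$ be its upper limit.
The case $L=2$ gives $I(\tau)+I(\tau_+)\simeq(1+e^{-2})I(\tau)$, that is, $I(\tau_+)/I(\tau)\to e^{-2}$.
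The sum over consecutive windows therefore converges, and
\begin{align}
\Delta\simeq\frac{I(\tau)}{1-e^{-2}}\simeq\frac{\rho}{2\kappa_\tau}.
\end{align}
Since $\dot\Delta/\Delta=-\rho/\Delta\to0$, both $\Delta$ and $\rho$ are $e^{o(\tau)}$ and dominate $z=e^{-\tau}$.
Equation~(\ref{eq:Dnew}) finally gives
\begin{align}
w_\text{new}=\frac{z+\lambda'\rho}{z+\lambda'\Delta}\simeq2\kappa_\tau\simeq2\sqrt{\nu b}\;\tau^{-\alpha/2}.
\end{align}
\end{proof}

\subsection{Iteration}
The tuned dimer in three dimensions has the inverse propagator $x+\lambda_0\sqrt x$, with $\lambda_0=g_0^2m^{3/2}/4\pi$.
Including its transverse motion in $h$, the pair is a cluster with
\begin{align}
D(z)=\int\!\frac{dp_\perp}{2\pi}\,\frac{|\tilde G(p_\perp)|^2}{x+\lambda_0\sqrt x}, \qquad x=z+\frac{p_\perp^2}{4m},
\end{align}
where $\tilde G$ is the Fourier transform of $G$.
The integrand of $-D'$ is at most $|\tilde G|^2/(\lambda_0x^{3/2})$.
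After rescaling $p_\perp$ by $\sqrt z$, dominated convergence gives $P\to\sqrt m\,|\tilde G(0)|^2/(\pi\lambda_0)>0$ as $z\to0$.
Thus $w\simeq1/t$, and the pair has type $(1,1)$.

Applying Proposition~\ref{prop:fermions} to the $k$ fermionic species in turn gives a cluster of type $(b_k,2^{-k})$, where
\begin{align}
b_0=1, \qquad b_j=2\sqrt{\nu_jb_{j-1}}, \qquad
b_k=4^{1-2^{-k}}\prod_{j=1}^k\nu_j^{\,2^{j-k-1}}.
\end{align}
For the two bosons, Proposition~\ref{prop:bosons} then gives
\begin{align}
N\simeq\frac{\beta_k\sqrt{\nu_{k+1}b_k}}\pi\,\tau^{1/\beta_k}=\frac{\gamma_k}\pi\Big(\frac\tau2\Big)^{1/\beta_k},
\end{align}
with $\gamma_k$ as in Eq.~(\ref{eq:gamma}).
Inverting this relation yields Eq.~(\ref{eq:theorem}).

It remains to consider a proper subsystem.
Without the complete pair, no vertex acts.
Otherwise its interacting part is one of the clusters above, possibly with one particle of the next species, and all other particles are free.
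The clusters have $h\geq0$, and with one added particle the inverse propagator is $F(z)>0$.
No proper subsystem therefore has negative spectrum, and the theorem is proved.

For $k=0$, Eq.~(\ref{eq:gamma}) gives $\gamma_0^2=8\nu_1=2(M_1+2m)^2/[(M_1+m)m]$, in agreement with the renormalization-group result of Ref.~\cite{Nishida:2025}.
For $k=1$ it gives
\begin{align}
\gamma_1=\frac43\,(32\nu_1)^{1/4}\sqrt{\nu_2}.
\end{align}
Six equal masses have $\nu_1=9/8$ and $\nu_2=25/24$, so that $\gamma_1=10/3$.

\section{Conclusion}
We have shown that the semisuper Efimov effect from resonant pair exchange is the first member of an infinite hierarchy.
With $k$ species of planar fermions added, the number of bound states below $E$ grows as $|\ln|E||^{1-2^{-k-1}}$, compared with $|\ln|E||^{1/2}$ for the semisuper Efimov effect.
The power comes arbitrarily close to the value one of the Efimov effect, and the coefficient depends only on mass ratios.

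The theorem concerns the leading behavior of $\ln|E_n|$ in the theory of Sec.~\ref{sec:eft}, and it does not say how large $n$ must be for this behavior to set in.
Some restriction on $g_1,\dots,g_k$ is expected, because heavy fermions attract each other in odd partial waves and could form bound subsystems.
We have not determined the optimal thresholds.
Direct interactions among the planar particles are also omitted.
Generic repulsive ones run as $1/t$, which is small compared with $w\propto t^{-2^{-k}}$ for $k\geq1$.
We therefore expect them to leave Eq.~(\ref{eq:theorem}) unchanged, but we have not proved this.
Finally, even the $n^{4/3}$ law uses six particles and four tuned resonances here, and it would be useful to find a smaller system with the same spectrum.

\end{document}
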